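\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Birational maps of hyperK\"ahler fourfolds]{A short proof of the factorization of birational maps between hyperK\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every birational map between projective hyperK\"ahler fourfolds is a composition of Mukai elementary transformations. No normality assumption is made on the indeterminacy. The key point is that the normalization of the exceptional locus of a small contraction is an immersion. This follows from Nakano vanishing and a count of the equations for the space of lines.
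\end{abstract}

\maketitle

\section{Introduction and statement of main theorem}

This paper gives a new proof of the theorem of Burns, Hu and Luo \cite{BHL} on Mukai's factorization problem \cite[Problem 4.5]{Mu}, and does so without their normality hypothesis. As in \cite{BHL}, a hyperK\"ahler manifold means a complex projective manifold with a holomorphic symplectic form. A plane is a subvariety isomorphic to $\PP^2$, and MET stands for Mukai elementary transformation.

\begin{theorem}\label{main}
Let $\Phi:X\dashrightarrow X'$ be a birational map of hyperK\"ahler fourfolds, with indeterminacy $B\subset X$. Then $\Phi$ factors as
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_n\cong X',
\]
where each $X_k$ is hyperK\"ahler and each arrow is the MET along finitely many disjoint planes.

If $B$ is not empty, it is a union of rational surfaces, at least one of which is a plane. Every component of $B$ has one of the planes of the factorization as its proper transform on some $X_k$. Conversely, each of those planes is a transform of a component of $B$, where the transform of a plane under its own MET means the dual plane.
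\end{theorem}

In \cite{BHL} the components of $B$ are assumed normal, and are described as planes or blowups of planes. That description must be understood birationally, as in Theorem \ref{main}. If it is read as asserting a birational morphism onto $\PP^2$, it is false, even under the normality hypothesis.

\begin{example}
Let $S$ be the K3 surface resolving the quartic
\[
\bar S=\{w^2xy+x^4+y^4+z^4=0\}\subset\PP^3 .
\]
The only singular point of $\bar S$ has type $A_3$. Let $C_1,C_2,C_3$ be the chain of curves over it. There is a birational map from $S^{[2]}$ to a hyperK\"ahler fourfold whose indeterminacy has only smooth components, one of them being $C_1\times C_3\cong\PP^1\times\PP^1$. We verify this in \S4.
\end{example}

The plan of running a minimal model program is that of \cite{BHL}. The difficulty is to show that each contraction it produces has disjoint planes as exceptional locus. Wierzba and Wi\'sniewski \cite{WW} proved this, and so removed the normality hypothesis. Their proof goes through quotients of $\PP^2$, a base-point-free argument, and the analysis of a non-normal del Pezzo surface from Reid's list. Cho, Miyaoka and Shepherd-Barron \cite{CMSB} state a version in every dimension, based on their characterization of projective space. Recently D.~Li and Y.~Li \cite{LL} proved the local statement in every dimension by combining that characterization with Odaka's theorem that isolated symplectic singularities are hyperK\"ahler cones.

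None of these results is used here, and neither is a termination theorem or any lemma of \cite{BHL}. Beyond textbook material we quote only the standard theorems collected in Proposition \ref{quoted}. The shortcut is as follows. A vanishing theorem shows that the normalization of the exceptional locus is unramified in codimension one. The space of lines is then a generically reduced complete intersection, so it is reduced, and in fact smooth. This forces the normalization to be an immersion everywhere, after which little is left to do.

\medskip
\noindent\emph{Acknowledgments of earlier ideas.}
The dimension bound in Lemma \ref{equations} is Ran's \cite{R}, and the number of equations is already exploited in \cite{WW}. Our proof of that lemma uses the device by which a holomorphic $2$-form reduces the obstruction space in Gromov--Witten theory \cite{Le,KL}.

In the proof of Lemma \ref{planes}, Step 1 adapts an argument of Koll\'ar \cite[Lemma 2.4]{BHL}. Step 4 has relatives in \cite[\S4]{LL}. Step 5 reproves a result of Wierzba quoted in \cite[Proposition 2.6]{BHL}. Step 6 is the flop trick of \cite{CMSB} and \cite{WW}. The combination of Steps 2 and 3 is, to our knowledge, new, although both of those papers also study deformations of lines.

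The termination argument is a simple case of Shokurov's method of difficulty; compare \cite{Ma}. The surfaces in the Example and their flops are studied in \cite{AW}.

\section{Some general lemmas}

\begin{definition}
Let $P_1,\dots,P_r$ be disjoint planes in a complex symplectic fourfold $(X,\omega)$, and let $p:\bar X\to X$ be their blowup. The exceptional divisor $F_i$ over $P_i$ is the incidence variety in $P_i\times P_i^*$, with normal bundle $\OO(-1,-1)$. By \cite{Mu}, the $F_i$ can be blown down to the dual planes $P_i^*$ by a map $q:\bar X\to X^+$ onto a complex symplectic fourfold. The map $X\dashrightarrow X^+$ is the MET along $P_1,\dots,P_r$.
\end{definition}

This is the composite of the METs along the individual planes, in any order. In general $X^+$ need not be projective when $X$ is.

\begin{lemma}\label{mult}
Let $H$ be a divisor on $X$ with proper transform $H^+$ on $X^+$, and let $\ell_i\subset P_i$ and $\ell_i^*\subset P_i^*$ be lines. Then
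\[
\mult_{P_i}H-\mult_{P_i^*}H^+=-H\cdot\ell_i=H^+\cdot\ell_i^* .
\]
\end{lemma}

\begin{proof}
We have $p^*H-q^*H^+=\sum_i(\mult_{P_i}H-\mult_{P_i^*}H^+)F_i$. Intersect this with a fibre of $q|_{F_i}$ and with a fibre of $p|_{F_i}$. Both have degree $-1$ on $F_i$.
\end{proof}

The next lemma will also be applied to a manifold that may not be K\"ahler, so we prove it analytically.

\begin{lemma}\label{equations}
Let $(M,\omega)$ be a complex symplectic fourfold, $f:\PP^1\to M$ a nonconstant holomorphic map, and $h=h^0(f^*T_M)$. The holomorphic maps near $f$ are parametrized by the zeros of a holomorphic germ
\[
\kappa:(\CC^h,0)\to(\CC^{h-5},0),
\]
and $\ker d\kappa=H^0(g^*T_M)$ at the zero corresponding to a map $g$. In particular $\dim_f\Hom(\PP^1,M)\ge5$.
\end{lemma}

\begin{proof}
Choose local biholomorphisms $e_z:(T_{f(z)}M,0)\to(M,f(z))$ with differential the identity at $0$, depending smoothly on $z\in\PP^1$. Their inverses are obtained by averaging coordinate charts with a partition of unity on $\PP^1$. The maps near $f$ are then $f_s(z)=e_z(s(z))$, where $s$ is a small section of $f^*T_M$ of class $C^{1,1/2}$.

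Identify $f_s^*T_M$ with $f^*T_M$ by means of $de_z$. In local trivializations,
\[
\partial f_s=\partial s+a(z,s),\qquad \bar\partial f_s=\bar\partial s+b(z,s),
\]
with $a$ and $b$ smooth in $z$ and holomorphic in $s$. So $D(s)=\bar\partial f_s$ is a holomorphic map into the Banach space $V$ of $f^*T_M$-valued $(0,1)$-forms of class $C^{0,1/2}$. At a zero $g=f_s$, its derivative is the $\bar\partial$-operator of $g^*T_M$. This operator has index $\chi(g^*T_M)=4$, because $K_M$ is trivial.

Consider the functional
\[
\lambda_s(\eta)=\int_{\PP^1}\omega(\partial f_s\wedge\eta),\qquad\eta\in V .
\]
It depends holomorphically on $s$, and $\lambda_0\ne0$ because $\omega$ is nondegenerate and $f$ is nonconstant. Since $\omega$ is closed,
\[
\lambda_s(D(s))=\int_{\PP^1}f_s^*\omega=\int_{\PP^1}f^*\omega=0 .
\]
Fix $\eta_0$ with $\lambda_0(\eta_0)=1$, and write $D=D_1+c\,\eta_0$ with $D_1$ taking values in $\ker\lambda_0$. Then
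\[
c(s)=-\lambda_s(D_1(s))/\lambda_s(\eta_0).
\]
Hence $D$ and $D_1$ have the same zeros, and at each zero their derivatives have the same kernel. As a map to $\ker\lambda_0$, $D_1$ has index $5$.

Split $\ker\lambda_0=\operatorname{im}(d_0D_1)\oplus\CC^{h-5}$. By the implicit function theorem, the first component of $D_1$ vanishes on a complex submanifold of dimension $h$. Let $\kappa$ be the restriction of the second component to this submanifold.
\end{proof}

\begin{lemma}\label{open}
A birational map between hyperK\"ahler manifolds is an open immersion on its domain of definition. In particular, it is an isomorphism in codimension one, and it is an isomorphism if it is a morphism.
\end{lemma}

\begin{proof}
The domain has complement of codimension at least two. So the pullback of a holomorphic volume form extends to a nonzero section of the trivial canonical bundle, which vanishes nowhere. Thus the map is \'etale on its domain, and it is birational. The same holds for its inverse.
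\end{proof}

These are the results that we quote.

\begin{proposition}\label{quoted}
Let $X$ be a projective fourfold with trivial canonical bundle.
\begin{enumerate}
\item[(a)] If $H$ is an effective divisor that is not nef, there is a morphism $\pi:X\to Y$ with connected fibres onto a normal projective variety such that $\pi$ is not an isomorphism and $H$ is negative on every contracted curve \cite{KMM}. Every irreducible component of the exceptional locus is covered by contracted rational curves \cite[Theorem 1]{Ka}.
\item[(b)] A nef and big divisor on $X$ has a base point free multiple \cite{KMM}.
\item[(c)] Let $\pi:X\to Y$ be a birational morphism of projective varieties whose exceptional locus has dimension at most $2$ and finite image. Then $R^j\pi_*\Omega_X^i=0$ for $i+j>4$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are the usual theorems for the log terminal pair $(X,\epsilon H)$. Part (c) is a special case of Nakano vanishing for semismall maps; see \cite{EV} and \cite[\S2.1]{dCM}.

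\section{Proof of the main theorem}

We first describe a single contraction, and then run the program.

\begin{lemma}\label{planes}
Let $X$ be a hyperK\"ahler fourfold and $\pi:X\to Y$ a contraction as in Proposition \ref{quoted}(a) whose exceptional locus $E$ has dimension at most $2$. Then $E$ is a disjoint union of planes, each contracted to a point.
\end{lemma}

\begin{proof}
Give $E$ its reduced structure. A deformation of a contracted curve is contracted. So if $f:\PP^1\to X$ is contracted and its image lies in exactly one component $S$ of $E$, then all maps near $f$ have image in $S$.

\medskip
\noindent\emph{1. Every component $S$ of $E$ has normalization $\PP^2$ and is contracted to a point.}

The birational maps from $\PP^1$ onto a fixed rational curve form a family of dimension $3$. Hence $S$ is a surface, by Lemma \ref{equations}. Let $\mu:\tilde S\to S$ be the minimal resolution of its normalization, and suppose $\tilde S\not\cong\PP^2$. Then $\tilde S$ has a fibration whose general fibre $C\cong\PP^1$ is contracted in $Y$. Indeed, if $\pi(S)$ is a curve, take the Stein factorization of $\pi\circ\mu$. If $\pi(S)$ is a point, take any ruling of the uniruled surface $\tilde S$.

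By Lemma \ref{equations}, $\mu|_C$ moves in an irreducible family of maps to $S$ of dimension at least $5$. Its general member is birational onto its image, so these images cover $S$. The general member therefore lifts to a free map $g:\PP^1\to\tilde S$ \cite[II.3]{Ko}. If $C'$ is the image of $g$, then
\[
5\le h^0(g^*T_{\tilde S})=2-K_{\tilde S}\cdot C'.
\]
As the map specializes to $\mu|_C$, the cycle $C'$ specializes to $C+R$, with $R$ effective and $\mu_*R=0$. Since the resolution is minimal, $K_{\tilde S}\cdot R\ge0$. Thus $-K_{\tilde S}\cdot C'\le-K_{\tilde S}\cdot C=2$, a contradiction.

So $\tilde S=\PP^2$. A morphism from $\PP^2$ that contracts a curve is constant. Hence $\tilde S$ is the normalization of $S$, and $\pi(S)$ is a point.

\medskip
Write $S_1,\dots,S_r$ for the components of $E$, and
\[
\nu:\tilde E=P_1\sqcup\dots\sqcup P_r\to E\subset X,\qquad P_i\cong\PP^2,
\]
for the normalization. We have $\nu^*\omega=0$, since $\PP^2$ has no holomorphic $2$-forms. So wherever $\nu$ is an immersion it is Lagrangian, and there is an exact sequence
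\begin{equation}\label{normal}
0\to T_{\tilde E}\to\nu^*T_X\to\Omega^1_{\tilde E}\to0 .
\end{equation}

\medskip
\noindent\emph{2. The map $\nu$ is an immersion outside a finite set.}

Consider the spectral sequence of the holomorphic de Rham complex,
\[
E_1^{i,j}=R^j\pi_*\Omega_X^i\ \Longrightarrow\ R^{i+j}\pi_*\CC .
\]
Proposition \ref{quoted}(c) gives $E_1^{3,2}=E_1^{4,1}=0$. Since $\omega$ identifies $\Omega^1_X$ with $\Omega_X^3$, also $E_1^{1,2}=0$. Finally $E_1^{0,3}=0$, as the fibres have dimension at most $2$. So no differential enters or leaves $E^{2,2}$, and $R^2\pi_*\Omega_X^2$ is a subquotient of $R^4\pi_*\CC$. Its length is therefore at most $b_4(E)=r$.

Let $d_i\ge0$ be the degree of the divisor along which $\nu^*\Omega_X^2\to\Omega^2_{P_i}$ vanishes. We obtain a map
\[
\Omega_X^2\to\bigoplus_i\nu_*\OO_{P_i}(-3-d_i)
\]
whose cokernel is supported in dimension at most $1$. The functor $R^2\pi_*$ is right exact on coherent sheaves and kills this cokernel. Hence
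\[
r\ \ge\ \sum_{i=1}^r h^2(\PP^2,\OO(-3-d_i))=\sum_{i=1}^r\binom{d_i+2}{2}.
\]
So every $d_i$ is zero, which is the claim.

\medskip
\noindent\emph{3. The map $\nu$ is an immersion everywhere.}

Let $x$ be any point of $P=P_i$. Let $U\subset P$ be the dense open set that $\nu$ maps isomorphically to $S_i\setminus\operatorname{Sing}E$. Let $G$ be the $5$-dimensional manifold of linear embeddings $\PP^1\to P$. Choose $g_0\in G$ whose image contains $x$ and meets $U$. Apply Lemma \ref{equations} to $f=\nu g_0$, and let $Z\subset(\CC^h,0)$ be the possibly nonreduced germ $\{\kappa=0\}$.

The holomorphic map $(G,g_0)\to(\CC^h,0)$ given by $g\mapsto\nu g$ is an immersion, because $d\nu:H^0(g_0^*T_P)\to H^0(f^*T_X)$ is injective. Its image is the whole support of $Z$. Indeed, a map near $f$ lies in $S_i$ and meets $\nu(U)$, so it lifts to $P$. The lift is linear, because its degree against an ample divisor of $X$ is that of $f$. It is close to $g_0$, because it is close to $g_0$ on a disc that $g_0$ maps into $U$.

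Thus $Z_{\rm red}$ is smooth of dimension $5$. As $Z$ is defined by $h-5$ equations, it is a complete intersection and has no embedded components. By Step 2, a general $g\in G$ avoids the points where $\nu$ is not an immersion. For such $g$, the sequence \eqref{normal} gives
\[
h^0((\nu g)^*T_X)=h^0(\OO(2)\oplus\OO(1))=5,
\]
so $Z$ is smooth at $\nu g$. Therefore $Z$ is reduced, hence smooth at $0$, and $h^0(f^*T_X)=5$.

Let $W$ be the saturation of $g_0^*T_P$ in $f^*T_X$. Then $\deg W+2\le h^0(W)\le5$, so $\deg W\le3=\deg g_0^*T_P$. It follows that $W=g_0^*T_P$ is a subbundle of $f^*T_X$. In particular $d\nu$ is injective at $x$.

\medskip
\noindent\emph{4. The surface $E$ has only finitely many singular points.}

By Step 3, the set of pairs $x_1\ne x_2$ with $\nu(x_1)=\nu(x_2)$ is closed in $\tilde E\times\tilde E$, and it suffices to show that this set is finite. Otherwise there are a smooth connected projective curve $C$ and nonconstant maps $g_1,g_2:C\to\tilde E$ with $\nu g_1=\nu g_2$ and $g_1(c)\ne g_2(c)$ for all $c$.

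For each $c$, take local equations of the smooth branch of $E$ given by $g_1(c)$, and pull them back to $\tilde E$ near $g_2(c)$. They do not all vanish identically, as $\nu$ is generically injective. Let $k\ge1$ be the least order to which one of them vanishes at $g_2(c)$, as $c$ runs over $C$. By \eqref{normal}, the conormal bundle of $\nu$ is $T_{\tilde E}$. So the Taylor terms of order $k$ define a nonzero homomorphism
\[
g_1^*T_{\tilde E}\to g_2^*\Sym^k\Omega^1_{\tilde E}.
\]
The source is globally generated. The target has no sections, since the Euler sequence embeds it in a sum of copies of $g_2^*\OO(-k)$. This is a contradiction.

\medskip
\noindent\emph{5. Each $S_i$ is a plane, and two of them can meet only transversally, at one point.}

Let $I$ be the ideal sheaf of $E$. On the smooth locus of $E$ we have $I^k/I^{k+1}\cong\Sym^kT_E$. By Step 4 and Hartogs' theorem, this extends to a map $I^k/I^{k+1}\to\nu_*\Sym^kT_{\tilde E}$ whose kernel and cokernel have finite support. Since $\Sym^kT_{\PP^2}$ is a quotient of a sum of copies of $\OO(k)$, we get $H^2(I^k/I^{k+1})=0$ for all $k\ge1$. The theorem on formal functions gives $R^2\pi_*I=0$. Also $R^1\pi_*\OO_X=0$, by Proposition \ref{quoted}(c) with $i=4$. Hence $H^1(\OO_E)=0$.

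Consequently the finite length sheaf $Q=\nu_*\OO_{\tilde E}/\OO_E$ is spanned over $\CC$ by the locally constant functions on $\tilde E$. These functions vanish in the quotient $\nu_*\OO_{P_i}/\OO_{S_i}$ of $Q$. So that quotient is zero and $S_i\cong P_i$. For $i\ne j$, the quotient
\[
(\OO_{S_i}\oplus\OO_{S_j})/\OO_{S_i\cup S_j}\cong\OO_{S_i\cap S_j}
\]
of $Q$ is spanned by the constants. So the scheme $S_i\cap S_j$ is empty or a single reduced point.

\medskip
\noindent\emph{6. The planes are disjoint.}

Suppose that $S_1$ meets $S_2$ at $x$. Let $X\dashrightarrow X^+$ be the MET along $S_1$ alone. The proper transform of $S_2$ in $\bar X$ is its blowup $\mathbb F_1$ at $x$. It meets the exceptional divisor transversally along $p^{-1}(x)$, a curve that $q$ embeds. So $q$ embeds $\mathbb F_1$ in $X^+$.

The map $\pi p$ descends to a holomorphic map $\pi^+:X^+\to Y$, and $\mathbb F_1$ is a component of one of its fibres. Let $f:\PP^1\to X^+$ parametrize a general fibre of the ruling of $\mathbb F_1$. If $g$ is near $f$, then $\pi^+g$ has image in an affine open set, so it is constant. Hence $g$ maps into $\mathbb F_1$, and it too parametrizes a fibre of the ruling. Such maps form a family of dimension $4$, contradicting Lemma \ref{equations}.
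\end{proof}

\begin{proposition}\label{mmp}
Let $\HH$ be a nonempty linear system without fixed components on a hyperK\"ahler fourfold $X$. There is a sequence $X=X_0\dashrightarrow\cdots\dashrightarrow X_n$ of METs between hyperK\"ahler fourfolds with the following properties, where $\HH_k$ is the proper transform of $\HH$ on $X_k$. The center $E_k$ of $X_k\dashrightarrow X_{k+1}$ lies in the base locus $B_k$ of $\HH_k$, and $\HH_n$ is nef.
\end{proposition}

\begin{proof}
Let $H\in\HH$ be general. If $H$ is not nef, take $\pi:X\to Y$ as in Proposition \ref{quoted}(a). Every contracted curve lies in the base locus, so the exceptional locus has dimension at most $2$. By Lemma \ref{planes} it is a disjoint union of planes $P_i$. Let $X^+$ be the MET along all of them.

The positive dimensional fibres of the induced proper map $X^+\to Y$ are the dual planes. On these $H^+$ is ample, by Lemma \ref{mult}. So $H^+$ is ample over $Y$, and $X^+$ is projective. We may therefore repeat the construction.

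To see that the process stops, put
\[
m(\HH)=\sum_S\mult_S\HH ,
\]
where $S$ runs over the irreducible surfaces in $X$ and $\mult_S\HH$ is the multiplicity along $S$ of a general member. Only components of the base locus contribute, so $m(\HH)$ is a nonnegative integer. The MET matches the surfaces of $X$ with those of $X^+$, sending $P_i$ to $P_i^*$ and every other surface to its proper transform. By Lemma \ref{mult}, the multiplicity drops at each $P_i$, and it is unchanged at the other surfaces. So $m$ strictly decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H'$ be very ample on $X'$, and let $\HH$ be the proper transform of $|H'|$. By Lemma \ref{open} it has no fixed components, and its base locus is $B$. Apply Proposition \ref{mmp}.

The induced map $\Phi_n:X_n\dashrightarrow X'$ is an isomorphism in codimension one. So for $H_n\in\HH_n$ it identifies $|aH_n|$ with $|aH'|$ for all $a>0$. In particular $H_n$ is big as well as nef, and some $|aH_n|$ is free by Proposition \ref{quoted}(b). Thus $\Phi_n$ is a morphism. By Lemma \ref{open} it is an isomorphism, and $B_n=\emptyset$.

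It remains to describe $B=B_0$. We have $E_k\subset B_k$, and the MET identifies $B_k\setminus E_k$ with the complement of the dual planes in $B_{k+1}$. So each component of $B_k$ is either a plane of $E_k$ or the proper transform of a component of $B_{k+1}$. By descending induction, each component of $B$ is a surface whose proper transform on some $X_k$ is a plane of $E_k$. In particular it is rational. If $B\ne\emptyset$, then $n>0$ and the planes of $E_0$ are components of $B$.

Conversely, $\HH_k$ has positive multiplicity along each plane of $E_k$. Multiplicities never increase along the sequence, so the corresponding surface in $X$ is a component of $B$.
\end{proof}

\section{The components of the indeterminacy}

We now verify the Example of \S1. Let $X=S^{[2]}$, and let $o$ be the singular point of $\bar S$. The scheme theoretic fibre of $S\to\bar S$ over $o$ is the reduced chain $C=C_1\cup C_2\cup C_3$. The length two subschemes of $C$ form six surfaces $P_{ij}\subset X$, $i\le j$, where $P_{ij}$ is the closure of the set of pairs with one point on $C_i$ and the other on $C_j$.

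All six surfaces are smooth. Clearly $P_{ii}\cong\PP^2$ and $P_{13}\cong C_1\times C_3$. The surface $P_{12}$ is the blowup of $C_1\times C_2$ at the point given by the crossing. To see this, take local coordinates in which $C_1$ and $C_2$ are the axes. The sum of two points and the direction of the line joining them are holomorphic on the Hilbert scheme. On the pair $\{(u,0),(0,v)\}$ they take the values $(u,v)$ and $[u:-v]$, so they invert the natural map from the blowup. The same applies to $P_{23}$.

A length two subscheme of $S$ that is not contained in $C$ spans a line in $\PP^3$. This gives a generically finite rational map from $X$ to the Grassmannian of lines. Let $\HH\subset|H|$ be the linear system of Pl\"ucker coordinates. Then $H$ is big, and the base locus of $\HH$ lies in $\bigcup P_{ij}$. Proposition \ref{mmp} yields a map $\Phi:X\dashrightarrow X'$ whose indeterminacy $B$ lies in $\bigcup P_{ij}$. By Proposition \ref{quoted}(b), the transform of some $|aH|$ is free on $X'$. By Lemma \ref{open}, the base locus of $|aH|$ is then contained in $B$.

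On the blowup of $S\times S$ along the diagonal, $H$ pulls back to $\OO(1)\boxtimes\OO(1)$ minus the exceptional divisor. So a section of $aH$ gives a section of $\OO(a)\boxtimes\OO(a)$ on $S\times S$ that vanishes on the diagonal. This section descends to the normal variety $\bar S\times\bar S$ and vanishes at $(o,o)$. Hence it vanishes on $C_1\times C_3$, which is disjoint from the diagonal. Therefore
\[
P_{13}\subset B\subset\bigcup P_{ij}.
\]
By Theorem \ref{main}, $B$ has pure dimension $2$, so it is a union of some of the smooth surfaces $P_{ij}$. One of them is $P_{13}\cong\PP^1\times\PP^1$, which has no birational morphism onto $\PP^2$. \qed

\begin{thebibliography}{CMSB}

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{4-dimensional symplectic contractions}, arXiv:1101.4884.

\bibitem[BHL]{BHL} D. Burns, Y. Hu and T. Luo, \emph{HyperK\"ahler manifolds and birational transformations in dimension 4}, arXiv:math/0004154.

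\bibitem[CMSB]{CMSB} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The Hard Lefschetz Theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002). Section numbers refer to arXiv:math/0006187.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Vanishing and non-vanishing theorems}, Ast\'erisque 179--180 (1989).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991), 609--611.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

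\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Le]{Le} J. Lee, \emph{Family Gromov--Witten invariants for K\"ahler surfaces}, Duke Math. J. 123 (2004).

\bibitem[LL]{LL} D. Li and Y. Li, \emph{Isolated symplectic singularities admitting symplectic resolutions}, arXiv:2611.04630.

\bibitem[Ma]{Ma} K. Matsuki, \emph{Termination of flops for 4-folds}, Amer. J. Math. 113 (1991).

\bibitem[Mu]{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[R]{R} Z. Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995).

\bibitem[WW]{WW} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. 120 (2003), arXiv:math/0201028.

\end{thebibliography}

\end{document}
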